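\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Sort}{\mathit{Sort}_{M,B}(N)}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Dealsort: Optimal Deterministic Sorting\\
on Parallel Disks without a Guide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagerup's Guidesort sorts deterministically in the parallel disk
model with a number of I/Os whose leading factor exceeds that of the
optimum by a factor of about~3 for typical parameter values, and by
at most~9. We prove the same bound, for all parameter values, with a
simpler algorithm. Its merge copies the input into a table, sorts
the diagonals of the table, and then sorts the whole table. Each of
these steps is a single scan. No samples, colorings or schedules are
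computed.
\end{abstract}

\section{Introduction}

Many algorithms for data too large for internal memory spend most of
their time sorting, and attaching $D$ disks to a computer ought to
make sorting $D$ times faster. The obstacle is that the blocks needed
next may all lie on one disk. Deterministic algorithms that overcome
this obstacle have been known since the nineties, but they are
intricate. Hagerup~\cite{Hag18} found a simpler one, with a small
explicit constant factor. This paper gives a shorter proof of his
theorem.

\subsection{Model and Problem Statement}

We use the parallel disk model of Vitter and Shriver~\cite{VS94},
with the conventions of~\cite{Hag18}. There are $D$ disks and an
internal memory of $M$ cells, each cell holding one item or a
comparable object. Both are divided into \emph{frames} that hold one
\emph{block} of $B$ items. The number $m=M/B$ of internal frames is
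an integer with $m\ge\max\{2,D\}$. One \emph{I/O} reads up to $D$
blocks from distinct disks or writes up to $D$ blocks to distinct
disks. Computation in internal memory is free.

A sequence is \emph{striped} if its blocks are placed on the disks
$0,1,\ldots,D-1,0,1,\ldots$ in turn, in consecutive frames on each
disk. The task is to turn a striped sequence of $N>M$ items into a
sorted striped sequence. We put $n=\ceil{N/B}$, so that $n>m$. As
usual, keys are taken to be distinct, and any padding consists of
distinct dummy items that are larger than the real ones.

\subsection{The Challenge}

The benchmark is the cost
\[
\Sort=2n\ceil{\log_m n}
\]
of $m$-way mergesort on one disk, which is asymptotically
optimal~\cite{AV88}. With $D$ disks we aim for a small multiple of
$\Sort/D$. Letting all disks move in unison avoids conflicts, but a
merge then needs $D$ frames per input sequence and can handle only
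$m/D$ sequences at once. When $D$ is close to $m$, this costs a
logarithmic factor.

\subsection{The New Result}

Theorem~\ref{thm:main} below is the main theorem of~\cite{Hag18}, with
two of its five error terms removed. The contribution is the proof.
It uses a new merge, which needs only one frame per input sequence in
addition to a buffer of $D$ frames, provided that $B\ge D$. The merge
makes three passes at full speed, and this accounts for the factor~3.
The case $B<D$ is reduced to the case $B\ge D$ by grouping the disks.
We call the resulting algorithm \emph{Dealsort}. The only result used
without proof is that mergesort on one disk takes $O(\Sort)$ I/Os.

\subsection{Previous Work}

Randomized algorithms achieve small constant factors when $D$ is not
too close to $m$~\cite{BGV97,HSV05}. Optimal deterministic algorithms
were given by Nodine and Vitter~\cite{NV93,NV95} and by Aggarwal and
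Plaxton~\cite{AP94}. Guidesort~\cite{Hag18} is the simplest
predecessor that we know. For each merge it merges samples of the
input sequences, colors the result greedily, carries the colors back
to the samples, moves the blocks to the disks named by their colors,
and only then merges the items. Its analysis balances seven
parameters under memory and divisibility constraints.

Dealsort is assembled from older ideas. Its closest relative is
Rajasekaran's $(l,m)$-merge~\cite{Raj01}, a generalization of
odd--even merging. That algorithm deals each sorted sequence into
several parts, merges corresponding parts recursively, interleaves
the results and repairs a short unsorted stretch. The resulting sort
is optimal when $N$ is polynomial in $M$. Our dealing, our final
repair and the counting argument behind them follow this pattern,
which also underlies Leighton's Columnsort~\cite{Lei85}. Greed
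Sort~\cite{NV95} already merges approximately and then finishes with
Columnsort; Hagerup estimates its constant factor to be at least~35.

We also use three standard devices: \emph{forecasting}, which reads
next from the sequence whose last item read is
smallest~\cite[Section~5.4.6]{Knu73}; skewed storage~\cite{BK71}; and
\emph{partial striping}, which treats a group of disks as one
disk~\cite{VS94}. Our groups have about the same size as the segments
of Guidesort. What appears to be new is the way in which the pieces
fit together. If whole stripes are first put in forecasting order,
each recursive merge of the $(l,m)$-merge can be replaced by one scan
that has no disk conflicts.

\section{Dealsort}

Dealsort is a bottom-up multiway mergesort. We first describe its
merge on a machine with $d$ disks, block size $b\ge d\ge2$ and $d+r$
internal frames. Section~\ref{sec:general} shows how the given
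machine simulates a machine of this kind.

\subsection{The Main Idea}

A \emph{row} consists of $d$ blocks, one on each disk. A \emph{run}
is a sorted striped sequence that fills a whole number of rows.
Suppose that at most $r$ runs, with $t$ rows in all, are to be merged.
We reserve a \emph{table} of $t$ consecutive rows, numbered from~0.
For $0\le j<d$, its \emph{diagonal} $j$ is the sequence of $t$ blocks
whose $i$th member lies in row $i$ on disk $(i+j)\bmod d$
(Fig.~\ref{fig:table}). The diagonals partition the table, and any
$d$ consecutive blocks of a diagonal lie on distinct disks.

\begin{figure}[ht]
\centering
\begin{tabular}{r|c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{disk 0}&
\multicolumn{1}{c}{disk 1}&\multicolumn{1}{c}{disk 2}&
\multicolumn{1}{c}{disk 3}\\ \cline{2-5}
row 0&\textbf{0}&1&2&3\\ \cline{2-5}
row 1&3&\textbf{0}&1&2\\ \cline{2-5}
row 2&2&3&\textbf{0}&1\\ \cline{2-5}
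row 3&1&2&3&\textbf{0}\\ \cline{2-5}
row 4&\textbf{0}&1&2&3\\ \cline{2-5}
\end{tabular}
\caption{A table with $d=4$ and $t=5$. Each block is labeled with
the number of its diagonal.}
\label{fig:table}
\end{figure}

The \emph{mark} of a run is the largest item read from it so far,
initially $-\infty$. The merge has three steps.
\begin{enumerate}
\item Repeat $t$ times: Among the runs not yet exhausted, choose one
with the smallest mark and read its next row. \emph{Deal} the items of
the row into $d$ blocks like cards, the $k$th smallest going to block
$k\bmod d$. Write these blocks as the next row of the table.
\item Sort each diagonal in place.
\item Sort the table in place, viewed as one striped sequence.
\end{enumerate}
The outcome is plainly correct. The point is that Steps 2 and~3 are
cheap. The order of the rows makes every diagonal almost sorted. The
dealing gives all diagonals almost the same number of items below any
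threshold, so that after Step~2 the table is almost sorted. And an
almost sorted sequence can be sorted in one scan.

\subsection{A Special Case: Large Blocks}

We now make these three statements precise, starting with the last.
Call a sequence of $\ell$ blocks \emph{almost sorted} if, for every
multiple $u$ of $d$ with $r<u<\ell$, its first $u$ blocks contain its
$(u-r)b$ smallest items.

\begin{lemma}\label{lem:scan}
An almost sorted sequence of $\ell$ blocks, any $d$ consecutive of
which lie on distinct disks, can be sorted in place with at most
$2\ell/d+3$ I/Os.
\end{lemma}

\begin{proof}
Read the sequence from the front, $d$ blocks at a time. After each
read, sort the items in memory, keep the largest $rb$ (all of them,
if there are fewer), and write the others to the next frames of the
sequence, which have already been read. After the last read, sort and
write everything, $d$ blocks at a time. This needs $d+r$ internal
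frames.

When $u$ blocks have been read, $r<u<\ell$, the $(u-r)b$ smallest
items have all been seen. By induction on $u$, they are exactly the
items written before the next read, and they are written in sorted
order. So the sequence ends up sorted. Every I/O moves $d$ blocks,
except possibly the last read, the first write and the last write.
\end{proof}

\begin{lemma}\label{lem:merge}
If $b\ge d\ge2$, the merge can be carried out with at most $6t+3d+3$
I/Os.
\end{lemma}

\begin{proof}
\textbf{Step 1} takes $2t$ I/Os. It uses $d$ frames for the current
row and one frame per run for the mark and the position in that run.

\textbf{Step 2.} Consider the first $u$ rows of the table after
Step~1. All but at most $r$ of them are followed, among these $u$
rows, by another row from the same run. Let $R$ be such a row. When
the successor of $R$ in its run was chosen, $\max R$ was the smallest
mark of an unexhausted run. Every item unread at that time exceeded
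the mark of its own run, and hence exceeded $\max R$. In particular,
this holds for all items beyond the first $u$ rows.

Thus at least $(u-r)b$ items in the first $u$ blocks of a diagonal
are smaller than all items in its later blocks. Every diagonal is
therefore almost sorted, and by Lemma~\ref{lem:scan} Step~2 takes at
most $d(2t/d+3)=2t+3d$ I/Os.

\textbf{Step 3.} Let $u=id$ with $r<u<td$, and call the $(u-r)b$
smallest items of the table \emph{small}. Consider the table after
Step~1. A row whose items are all small, or all not small, has
equally many small items in each of its blocks. There are at most $r$
other rows, since each run contributes at most one. In such a row the
small items were dealt first, so their numbers in any two blocks
differ by at most~1.

A diagonal has one block in each row, so the numbers of small items
in any two diagonals differ by at most $r$. No diagonal can then
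exceed the average by more than $r$. As $b\ge d$, each has at most
\[
\frac{(id-r)b}{d}+r\le ib
\]
small items. Step~2 moves them to the first $i$ blocks of the
diagonal. All small items are then in the first $i$ rows, that is, in
the first $u$ blocks of the table. Hence the table is almost sorted
after Step~2, and by Lemma~\ref{lem:scan} Step~3 takes at most $2t+3$
I/Os.
\end{proof}

\subsection{The General Case}\label{sec:general}

We return to the given machine. A group of $s$ disks that move in
unison acts as one disk with block size $sB$, so grouping makes the
blocks larger and the disks fewer.

\begin{lemma}\label{lem:sort}
Let $s\ge1$ and $d,r\ge2$ be integers with
\begin{equation}\label{eq:cond}
ds\le D,\qquad (d+r)s\le m,\qquad d\le sB,\qquad d\le 3r,
\end{equation}
and let $T=\ceil{n/(ds)}$. Then the input can be sorted with
$6T\log_r T+O(T+d)$ I/Os.
\end{lemma}

\begin{proof}
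Form $d$ groups of $s$ disks each. By~\eqref{eq:cond}, this gives a
machine with $d$ disks, block size $b=sB\ge d$ and at least $d+r$
internal frames. Read the input $ds$ original blocks at a time, pad
the last batch, and write each batch in sorted order as a run of one
row. Merge these $T$ runs, $r$ at a time, in $L=\ceil{\log_r T}$
rounds. Finally copy the first $n$ original blocks of the result to
the striped format on $D$ disks. Since $ds\le D$, the two conversions
take $4T$ I/Os in all.

Round $i$ consists of $\ceil{T/r^i}$ merges. This is at most $2T/r^i$
for $i<L$ and is~1 for $i=L$, so there are at most $4T/r+1$ merges.
By Lemma~\ref{lem:merge} they take at most $6TL+(3d+3)(4T/r+1)$ I/Os,
and the claim follows from $d\le3r$.
\end{proof}

It remains to choose $s$, $d$ and $r$. Except for small inputs, we
make the groups just large enough to ensure $d\le sB$, and we reserve
at least a third of the memory for the $r$ extra frames.

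\begin{theorem}\label{thm:main}
Let $M$, $B$, $D$ and $N$ be positive integers with $B\mid M$,
$m=M/B\ge\max\{2,D\}$ and $N>M$, and let $n=\ceil{N/B}$. Then $N$
items can be sorted deterministically with at most
\[
\frac{(3+g(m/D))\,h(\log_m(8D/B))}{D}\cdot\Sort\,(1+F')
\]
I/Os, where
\[
g(x)=\frac{\max\{5-2x,0\}}{4x-2},\qquad
h(x)=\frac{1}{1-\frac12\max\{0,\min\{x,1\}\}}
\]
and
\[
F'=O\left(\frac{1}{\log_m n}+\frac{D}{m\ln m}+\frac{1}{\sqrt D}\right).
\]
\end{theorem}

The statement in~\cite{Hag18} differs only in that $F'$ has the
additional terms $(\ln m)/\sqrt{DB}$ and $(DB)^{-1/4}$.

\begin{proof}
Let $H=h(\log_m(8D/B))\ge1$. The term $1/\log_m n$ in $F'$ absorbs
any $O(n/D)$ I/Os. If $D<144$, the term $1/\sqrt D$ absorbs the
$O(\Sort)$ I/Os of ordinary mergesort, moving one block at a time.
So assume that $m\ge D\ge144$.

\medskip\noindent
\emph{Case 1: $n<D^2$.} Take $d=r=\ceil{(n/D)^{1/3}}\ge2$ and
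$s=\floor{D/(2d)}$. Since $2d^2\le2(D^{1/3}+1)^2\le D$, we have
$s\ge d$, and \eqref{eq:cond} holds. Moreover $ds\ge D/4$, so
$T\le\ceil{4n/D}\le4r^3\le r^5$. By Lemma~\ref{lem:sort}, $O(n/D)$
I/Os suffice.

\medskip\noindent
\emph{Case 2: $n\ge D^2$.} Let $E=\min\{D,2m/3\}$, so that
$2D/3\le E\le D$, and take
\[
s=\left\lceil\sqrt{E/B}\right\rceil,\qquad
d=\floor{E/s},\qquad
r=\floor{(m-E)/s}.
\]
Then $s\le\sqrt E+1\le\sqrt m$, and hence $d\ge2$ and
$r\ge\floor{\sqrt m/3}\ge4$. The first three conditions
in~\eqref{eq:cond} are immediate. The fourth holds because
$m-E\ge E/2$ gives $r\ge\floor{d/2}$. Now $ds>E-\sqrt E-1$ and
$n/E\ge D$, so $T\le(n/E)(1+O(1/\sqrt D))$. Also $T\le n$ and
$d\le n/D$. By Lemma~\ref{lem:sort}, the number of I/Os is at most
\begin{equation}\label{eq:cost}
\frac{6n}{E}\cdot\frac{\ln n}{\ln r}
\left(1+O\left(\frac1{\sqrt D}\right)\right)+O\left(\frac nD\right).
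\end{equation}

Next we estimate $\ln r$. Either $s=1$ or
$s\le2\sqrt{E/B}\le\sqrt{8D/B}$. Together with $s\le\sqrt m$, this
gives
\[
\ln s\le\tfrac12\max\{0,\min\{\ln(8D/B),\ln m\}\}=(1-1/H)\ln m.
\]
Furthermore $rs>m-(E+s)$, where $E+s$ is $O(D)$ and at most $3m/4$.
Therefore
\[
\ln r\ge\ln m-\ln s-O(D/m)\ge(\ln m)/H-O(D/m).
\]
Since $\ln r=\Omega(\ln m)$, it follows that
$(\ln m)/(\ln r)\le H\,(1+O(D/(m\ln m)))$. Substituting this
in~\eqref{eq:cost} and using $2n\log_m n\le\Sort$, we obtain the
bound
\[
\frac{3D}{E}\cdot\frac HD\cdot\Sort\,(1+F').
\]

Finally, let $x=m/D\ge1$. If $x\ge3/2$, then $3D/E=3\le3+g(x)$.
Otherwise $3D/E=9/(2x)$, and
\[
3+g(x)-\frac{9}{2x}=\frac{(x-1)(10x-9)}{x(4x-2)}\ge0.\qedhere
\]
\end{proof}

The proof shows that $3+g(m/D)$ can be replaced by
$\max\{3,9D/(2m)\}$. The constant factor is thus~3 whenever
$m\ge3D/2$ and $B\ge8D$, and it never exceeds~9.

\section{Conclusion}

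Guidesort prevents disk conflicts by working out in advance where
each block should be stored. Dealsort needs no such preparation,
because it transfers only consecutive blocks of a striped sequence or
of a diagonal. The keys affect its pattern of I/Os in just one place,
the choice of the next run in Step~1, and it stores no auxiliary data
on the disks.

We have not tried to minimize the internal computation or the
constant in the additive $O(n/D)$ term, both of which would matter in
an implementation. We also leave open whether an equally short
argument can remove the factor $H$, which in our proof is the price
of the condition $b\ge d$.

\end{document}
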